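\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}
\title{Irreducible factors of Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B68, 11R09; Secondary 11L20, 11R44, 11T06.}
\keywords{Bernoulli polynomial, power sum, irreducibility, Newton polygon, Wronskian}
\begin{document}
\begin{abstract}
We prove that only finitely many Bernoulli polynomials have an irrational
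zero of any given degree. In fact, for every large $n$, each irrational zero
of $B_n(x)$ has degree greater than a fixed power of $n$. We also prove
that, for every large $n$, one irreducible factor of $B_n(x)$ has degree at
least $n-n^{0.499}$. Both results extend to sums of powers. The first uses
the recently established zero-free half-plane for Dedekind zeta functions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The denominators of the Bernoulli polynomials are given by a simple rule,
and their complex zeros can be located with great precision. Their
factorization over $\Q$ has remained open.

We use the normalization
\[
 \frac{ze^{xz}}{e^z-1}=\sum_{n\ge0}B_n(x)\frac{z^n}{n!},\qquad
 B_n(x)=\sum_{k=0}^n\binom nkB_kx^{n-k},
\]
where $B_k=B_k(0)$. Thus $B_n(x)$ is monic of degree $n$, and
\begin{equation}\label{eq:difference}
 B_n(x+1)-B_n(x)=nx^{n-1}.
\end{equation}
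For odd $n\ge3$ it has simple zeros at $0,\frac12,1$. We call the
corresponding linear factors \emph{trivial}.

The question whether $B_n(x)$ is irreducible apart from its trivial factors
goes back at least to Carlitz \cite{Carlitz}. He and McCarthy
\cite{McCarthy} applied Eisenstein's criterion in special degrees. Kimura
\cite{Kimura} and Adelberg \cite{Adelberg} obtained lower bounds for the
degree of some irreducible factor. Inkeri \cite{Inkeri} proved that
$0,\frac12,1$ are the only rational zeros of Bernoulli polynomials, and
Brillhart \cite{Brillhart} and Dilcher \cite{Dilcher} proved that all zeros
are simple. Brillhart also found the only known exception to irreducibility:
\begin{equation}\label{eq:brillhart}
 x^2-x-1\quad\text{divides}\quad B_{11}(x).
\end{equation}

Our results hold in every sufficiently large degree, with no exceptional set
and no condition on the arithmetic of $n$.

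\subsection{Small factors}

Inkeri's theorem and \eqref{eq:brillhart} leave open whether quadratic
factors, or nontrivial factors of any other fixed degree, occur infinitely
often. They do not.

\begin{theorem}\label{thm:small}
There is an absolute constant $\kappa>0$ such that, for every sufficiently
large $n$, each zero of $B_n(x)$ other than $0,\frac12,1$ has degree greater
than $n^\kappa$ over $\Q$.
\end{theorem}

\begin{corollary}\label{cor:finite}
For each $D\ge1$, only finitely many Bernoulli polynomials have a nontrivial
irreducible factor of degree at most $D$. In particular, an algebraic number
other than $0,\frac12,1$ is a zero of only finitely many Bernoulli
polynomials.
\end{corollary}

The proof uses the following theorem from a recent preprint of Liu. It
extends to all number fields the zero-free half-plane obtained in
\cite{OpenAI} for Dirichlet $L$-functions.

\begin{theorem}[Liu {\cite[Theorem~17.1]{Liu}}]\label{thm:liu}
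There is an absolute constant $\theta<1$ such that, for every number field
$K$, the Dedekind zeta function $\zeta_K(s)$ has no zero with
$\operatorname{Re}s>\theta$.
\end{theorem}

Any $\kappa<(1-\theta)/2$ is allowed in Theorem~\ref{thm:small}. The value
$\theta=7/8$ corresponds to $\kappa<1/16$.

\subsection{The large factor}

Our second result does not depend on Theorem~\ref{thm:liu}.

\begin{theorem}\label{thm:large}
For every sufficiently large $n$, the polynomial $B_n(x)$ has an irreducible
factor over $\Q$ of degree at least $n-n^{0.499}$.
\end{theorem}

The exponent is not optimized, but it matters that it is less than $1/2$.
At the primes we use, the Eisenstein factor supplied by the denominators
omits more than $\sqrt n$ zeros. The theorem requires information about
those remaining zeros.

We do not prove that $B_n(x)$ is eventually irreducible apart from its
trivial factors. Our theorems leave open the existence of factors with
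degree between $n^\kappa$ and $n^{0.499}$. Corollary~\ref{cor:criterion}
reduces their exclusion to a count of roots modulo a single prime.

\subsection{Sums of powers}

The constant term has little effect on the proofs. Throughout the paper we
put
\begin{equation}\label{eq:f}
 f(x)=B_n(x)+b,\qquad b\in\Z+\Z B_n.
\end{equation}
The polynomial $S_{n-1}(x)=(B_n(x)-B_n)/n$ interpolates the sums
$\sum_{0\le j<x}j^{n-1}$. For every integer $m$, the polynomial
$n(S_{n-1}(x)-m)$ has the form \eqref{eq:f}.

\begin{theorem}\label{thm:shift}
There are absolute constants $n_*$ and $c>0$ such that the following
assertions hold for every $n\ge n_*$ and every $f$ as in \eqref{eq:f}.
\begin{enumerate}
\item The polynomial $f$ has an irreducible factor over $\Q$ of degree at
least $n-n^{0.499}$.
\item Every irrational zero $\xi$ of $f$ satisfies
\[
 [\Q(\xi):\Q]\ge\frac{c\,n^{(1-\theta)/2}}{\log(n+|b|^{1/n})},
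\]
where $\theta$ is the constant in Theorem~\ref{thm:liu}.
\end{enumerate}
\end{enumerate}
\end{theorem}

The case $b=0$, together with Inkeri's theorem, gives
Theorems~\ref{thm:small} and~\ref{thm:large}.

\subsection{The method}

Write $n=n_1p+n_0$ in base $p$, where $p>\sqrt n$, and put
$t=n_0+n_1-(p-1)$. When $2\le t\le p-2$, the reduction of $pf$ is a nonzero
multiple of $(x^p-x)^t$. The role of the digit sum in the denominators of
$B_n(x)$ is known from Kellner and Sondow \cite{KS}. Bordell\`es, Luca,
Moree and Shparlinski \cite{BLMS} studied the large primes in these
denominators by exponential sums, as we shall do.

For small factors, we compare this congruence with the size of the complex
zeros. The congruence makes $p$ split completely in the field of a zero,
unless $p$ divides the discriminant or the leading coefficient of its
minimal polynomial. Just above $\sqrt n$, the digit $n_1$ is close to $p$,
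so the congruence holds for much more than half of the primes. The size of
the zeros bounds the discriminant, and a field of small discriminant other
than $\Q$ cannot have so many split primes. This last step is the usual
application of the explicit formula; compare \cite{LO,Ihara}.

For the large factor, we work modulo $p^2$. The integral $p$-adic zeros form
$p$ clusters of size $t$. A cluster is Eisenstein unless its center is a
root of a certain polynomial $g\in\F_p[x]$ of degree $t$. If $g$ has few
roots in $\F_p$, then in any rational factorization of $f$ one of the two
degrees is close to a multiple of $t$. We show that $g$ has few roots when
$t$ is near $p$ or $p/2$, and then let $p$ vary. The multiplicities of the
roots are controlled by a Wronskian, in the manner of the polynomial $abc$
theorem and its extensions \cite{BM}. Their number is controlled by their
gaps, an argument used for harmonic numbers in \cite{Sanna,WC}.

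\subsection{Organization}

Section~\ref{sec:local} gives the factorization over $\Q_p$, and
Section~\ref{sec:roots} counts the roots of $g$.
Section~\ref{sec:primes} supplies the primes.
Sections~\ref{sec:large} and~\ref{sec:small} prove the two parts of
Theorem~\ref{thm:shift}. Section~\ref{sec:applications} contains an
irreducibility criterion and a question.

\section{A local factorization}\label{sec:local}

We describe the factors of $f$ over $\Q_p$ when $n$ has two digits in base
$p$. The reduction modulo $p$ separates the clusters, and Kummer's
congruence gives their Newton polygons.

We normalize valuations by $v_p(p)=1$. We write $\{y\}$ for the fractional
part of $y$, $\|y\|$ for its distance to $\Z$, and $e(y)=e^{2\pi iy}$.
All implied constants are absolute.

For a prime $p>\sqrt n$, put
\begin{equation}\label{eq:digits}
 n_1=\lfloor n/p\rfloor,\qquad n_0=n-n_1p,\qquad t=n_0+n_1-(p-1).
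\end{equation}
Call $p$ \emph{admissible} if $2\le t\le p-2$. Both digits are at most
$p-1$, so
\begin{equation}\label{eq:digit-facts}
 t\le\min\{n_0,n_1\},\qquad n\equiv t\pmod{p-1},\qquad
 n-pt=(p-1)(p-n_0).
\end{equation}
For an admissible prime, $n$ is a $p$-adic unit. By the von Staudt--Clausen
theorem, $B_n$, $b$ and the coefficients of $B_t(x)$ are $p$-integral.

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:reduction}
If $p$ is admissible, then $pf\in\Z_p[x]$ and
\begin{equation}\label{eq:reduction}
 pf(x)\equiv-\binom{n_1}{t}(x^p-x)^t\not\equiv0\pmod p.
\end{equation}
Moreover, $pf=E\prod_{r=0}^{p-1}f_r$ in $\Z_p[x]$, where $f_r$ is monic with
reduction $(x-r)^t$, and $E$ is irreducible over $\Q_p$ of degree $n-pt$.
\end{lemma}

\begin{proof}
The von Staudt--Clausen theorem gives $pB_k\in\Z_p$ and
$pB_k\equiv\sum_{j=0}^{p-1}j^k\pmod p$ for every $k\ge0$. Put $y=x^p-x$.
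In $\F_p[x]$ we have $(x+j)^p=x+j+y$, and hence
\[
 pf\equiv\sum_{j\in\F_p}(x+j)^n
 =\sum_{i=0}^{n_1}\binom{n_1}{i}y^i\sum_{j\in\F_p}(x+j)^{p-1+t-i}.
\]
The exponent $m=p-1+t-i$ lies between $0$ and $2p-3$. The inner sum is zero
if $m<p-1$. Otherwise it is $-\binom m{p-1}x^{m-p+1}$, which vanishes
modulo $p$ unless $m=p-1$. Only $i=t$ remains. Since $t\le n_1<p$, this
proves \eqref{eq:reduction}.

Hensel's lemma gives the factorization. The polynomial $E$ reduces to a
nonzero constant and has leading coefficient $p$. Its reciprocal polynomial
is therefore Eisenstein.
\end{proof}

\subsection{The clusters}

For an admissible prime, define
\begin{equation}\label{eq:g}
 g(x)=\frac{B_t(x)}t+\frac bn\in\F_p[x].
\end{equation}
Let $m_r$ be the order of vanishing of $g$ at $r\in\F_p$, and put
$N_p=\sum_{r\in\F_p}m_r$.

\begin{lemma}\label{lem:cluster}
If $0\le r<p$ and $m_r<t/2$, then $f_r$ has an irreducible factor over
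$\Q_p$ of degree $t-m_r$.
\end{lemma}

\begin{proof}
Write $f(r+z)=\sum_ic_iz^i$. Thus $c_0=B_n(r)+b$ and
$c_i=\binom niB_{n-i}(r)$ for $i\ge1$. For $k\ge2$,
equation \eqref{eq:difference} gives
\[
 \frac{B_k(r)}k=\frac{B_k}k+\sum_{j=0}^{r-1}j^{k-1}.
\]
Let $0\le i\le t-2$. The indices $n-i$ and $t-i$ are congruent modulo $p-1$,
and $2\le t-i\le p-2$. By Kummer's congruence and Fermat's theorem, the
numbers
\[
 \frac{B_{n-i}(r)}{n-i}\qquad\text{and}\qquad\frac{B_{t-i}(r)}{t-i}
\]
are $p$-integral and congruent modulo $p$. Both $(n-i)\binom ni$ and
$(t-i)\binom ti$ are units, since $i<t\le n_0<p$. It follows that $c_i$ is
$p$-integral, and that it is a unit exactly when the coefficient of $z^i$ in
$g(r+z)$ is nonzero.

Put $m=m_r$. The hypothesis implies $m\le t-2$. Together with
\eqref{eq:reduction}, the preceding calculation gives
\[
 v_p(pc_i)\ge2\ \ (i<m),\qquad v_p(pc_m)=1,\qquad
 v_p(pc_i)\ge1\ \ (m<i<t),\qquad v_p(pc_t)=0.
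\]
The line through $(m,1)$ and $(t,0)$ has height $t/(t-m)<2$ at $0$. These
two points therefore bound an edge of the Newton polygon of $pf(r+z)$. The
edge corresponds to a factor of degree $t-m$ whose roots have valuation
$1/(t-m)$. This factor is irreducible, and it divides $f_r(r+z)$.
\end{proof}

\begin{proposition}\label{prop:degrees}
Let $p$ be admissible, and let $f=AC$ with $A,C\in\Q[x]$. Then at least one
$D\in\{\deg A,\deg C\}$ satisfies
\begin{equation}\label{eq:degree-condition}
 \|D/t\|\le N_p/t.
\end{equation}
If $\deg A<n-pt$, then $D=\deg A$ satisfies \eqref{eq:degree-condition}.
\end{proposition}

\begin{proof}
We may assume $N_p<t/2$, since otherwise there is nothing to prove. Assign
the irreducible factors of $E\prod_rf_r$, with multiplicity, to $A$ and $C$.
Consider the one that does not receive $E$; this is $A$ if $\deg A<n-pt$.
By Lemma~\ref{lem:cluster}, its share of $f_r$ has degree in $[0,m_r]$ or in
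$[t-m_r,t]$. Summing over $r$, we see that its degree differs from a
multiple of $t$ by at most $N_p$.
\end{proof}

\section{Roots modulo \texorpdfstring{$p$}{p}}\label{sec:roots}

Proposition~\ref{prop:degrees} is useful only if $N_p$ is much smaller than
the trivial bound $t$. In this section we use just two properties of $g$:
\begin{equation}\label{eq:g-difference}
 \deg g=t<p,\qquad g(x+1)-g(x)=x^{t-1}.
\end{equation}
Let $Z_p$ be the number of distinct roots of $g$ in $\F_p$. We first bound
$N_p$ in terms of $Z_p$, and then bound $Z_p$ in two ranges of $t$.

\subsection{Multiplicities}

\begin{lemma}\label{lem:wronskian}
For every integer $h$ with $1\le h\le t-2$,
\[
 N_p\le hZ_p+\frac{2t}{h+1}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the Wronskian determinant whose columns contain the derivatives
of orders $0,\ldots,h$ of
\[
 g(x),\quad x^{t-1},\quad(x+1)^{t-1},\quad\ldots,\quad(x+h-1)^{t-1}.
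\]
By \eqref{eq:g-difference}, these polynomials have the same span as the
forward differences $g,\Delta g,\ldots,\Delta^hg$. The differences have
degrees $t,t-1,\ldots,t-h$, which are distinct modulo $p$. The Vandermonde
determinant of these degrees is nonzero, so $W$ is nonzero and has degree
$(h+1)(t-h)$.

Divide the column belonging to $(x+j)^{t-1}$ by $(x+j)^{t-1-h}$. The entries
remain polynomials, and the new determinant $V$ has degree
\[
 (h+1)(t-h)-h(t-1-h)=t.
\]
For $0\le i\le h$, replacing $g(x)$ by $g(x+i)$ adds a combination of the
other columns of $W$ to the first. Thus it changes neither $W$ nor $V$.
If $m_r>h$, the new first column is divisible by $(x+i-r)^{m_r-h}$.
Consequently $V$ vanishes to order at least $m_r-h$ at each point of
\[
 R_r=\{r,r-1,\ldots,r-h\}\subset\F_p.
\]

Suppose that $m_r>h$ and $m_{r+l}>h$, where $1\le l\le h$. Then
\begin{equation}\label{eq:gap}
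 g(x+l)-g(x)=\sum_{j=0}^{l-1}(x+j)^{t-1}
\end{equation}
vanishes to order greater than $h$ at $r$. Since $t<p$, this means that
\[
 \sum_{j=0}^{l-1}(r+j)^{t-1-i}=0\qquad(0\le i\le h).
\]
All exponents are positive, and the $r+j$ are distinct. If any $r+j$ were
nonzero, these equations would contradict the nonvanishing of a Vandermonde
determinant. Hence $l=1$ and $r=0$.

The sets $R_r$ with $m_r>h$ and $r\ne0$ are therefore pairwise disjoint.
Counting the zeros of $V$ gives
\[
 \sum_{r\ne0}\max\{m_r-h,0\}\le\frac t{h+1},\qquad
 \max\{m_0-h,0\}\le\frac t{h+1}.
\]
Adding these inequalities proves the lemma.
\end{proof}

\subsection{Distinct roots}

When $t$ is near $p$ or $p/2$, the function $x^{t-1}$ on $\F_p^\times$
agrees, up to sign, with a rational function of small degree. This limits
the number of short gaps between the roots of $g$.

\begin{proposition}\label{prop:roots}
The following estimates hold for large admissible primes $p$.
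\begin{enumerate}
\item If $t=p-s$ with $s\le p/2$, then $N_p\ll p(s/p)^{1/6}$.
\item If $t=(p+1)/2-s$ with $s\ge1$ and $s=o(p)$, then $N_p=o(p)$.
\end{enumerate}
Both estimates are uniform in $b$.
\end{proposition}

\begin{proof}
Represent the roots of $g$ in $\F_p$ by integers in $[1,p]$, and let $H\ge1$
be an integer. At most $p/H$ gaps between consecutive roots exceed $H$.
If $r$ and $r+l$ are consecutive roots, the right side of \eqref{eq:gap}
vanishes at $r$, and $r,\ldots,r+l-1$ are nonzero modulo $p$.

In the first case, $(r+j)^{t-1}=(r+j)^{-s}$. Thus $r$ is a zero of
\[
 \sum_{j=0}^{l-1}(x+j)^{-s}.
\]
This rational function has a pole at $0$, so it is nonzero. Its numerator
has degree at most $(l-1)s$. Summing over $l\le H$ gives
\[
 Z_p\le1+p/H+H^2s.
\]
The choice $H=\lceil(p/s)^{1/3}\rceil$ yields $Z_p\ll p(s/p)^{1/3}$. Now
apply Lemma~\ref{lem:wronskian} with $h=\lceil(p/s)^{1/6}\rceil$.

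In the second case, $(r+j)^{t-1}=\pm(r+j)^{-s}$. The same argument, applied
to each choice of signs, gives
\[
 Z_p\le1+p/H+2^HH^2s.
\]
Since $H$ is arbitrary, $Z_p=o(p)$. Since $h$ is arbitrary in
Lemma~\ref{lem:wronskian}, also $N_p=o(p)$.
\end{proof}

\section{Primes near \texorpdfstring{$\sqrt n$}{the square root of n}}
\label{sec:primes}

The digit $n_1$ is determined by the size of $p$, whereas $n_0=p\{n/p\}$.
We need to prescribe both with a small power of precision. From now on, put
\[
 X=\sqrt n,\qquad\tau=X^{-1/52}.
\]
Asymptotic notation refers to $n\to\infty$.

We use the Erd\H os--Tur\'an inequality \cite[Chapter~1]{Montgomery}. For
finitely many real numbers $y_m$ with weights $a_m\ge0$, an interval
$U\subset\mathbb R/\Z$, and $H\ge1$, it states that
\begin{equation}\label{eq:ET}
 \sum_{y_m\in U}a_m-|U|\sum_ma_m
 \ll\frac1H\sum_ma_m+\sum_{1\le h\le H}\frac1h
 \Bigl|\sum_ma_me(hy_m)\Bigr|.
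\end{equation}
We also use the case $k=2$ of Granville and Ramar\'e's estimate
\cite[Theorem~9]{GR}. If $y\le Y^{3/5}/5$ and $y\le y'\le2y$, then
\begin{equation}\label{eq:GR}
 \sum_{y<m\le y'}\Lambda(m)e(Y/m)
 \ll y\,(Y/y^{5/2})^{1/12}(\log16y)^{11/4}.
\end{equation}

\begin{lemma}\label{lem:primes}
Uniformly for intervals $I\subset(X,2X]$ and $U\subset[0,1)$ with
$|I|\ge\tau X$ and $|U|\ge\tau$,
\[
 \sum_{\substack{p\in I\\\{n/p\}\in U}}\log p=(1+o(1))|I|\,|U|.
\]
\end{lemma}

\begin{proof}
The prime number theorem in short intervals \cite{Huxley} gives
$\sum_{m\in I}\Lambda(m)\sim|I|$. Apply \eqref{eq:ET} with $y_m=n/m$,
$a_m=\Lambda(m)$ for $m\in I$, and $H=\tau^{-1}\log X$. The first error term
is $o(|I||U|)$. By \eqref{eq:GR}, with $Y=hX^2$, the second is
\[
 \ll X^{23/24}H^{1/12}(\log X)^3\ll X^{599/624}(\log X)^4.
\]
Since $|I||U|\ge X^{600/624}$, this is negligible. So is the contribution of
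the proper prime powers.
\end{proof}

\section{The large factor}\label{sec:large}

Let $f=AC$ in $\Q[x]$, with $d=\deg A\le\deg C$. We bound $d$ in three
steps. Primes with $t$ near $p$ give $d<X^{61/60}$. They cannot exclude
degrees close to a small multiple of $X$, and for these we use primes with
$t$ near $p/2$. A last prime of the first kind gives the power saving.

\subsection{Degrees above \texorpdfstring{$X^{61/60}$}{X to the 61/60}}

The function $p\mapsto t$ agrees with a quadratic polynomial on short
intervals. On each of them, we show that few integers can satisfy
\eqref{eq:degree-condition}.

We recall van der Corput's estimate
\cite[Theorems~5.9, 5.11 and~5.13]{Titchmarsh}. Let $k\ge2$ be bounded and
put $Q=2^{k-1}$. If $\phi$ is real and smooth, with
$|\phi^{(k)}|\asymp\lambda$ on an interval $I$ of length at most $L$, where
$L\ge1$, then
\begin{equation}\label{eq:vdC}
 \sum_{m\in I}e(\phi(m))
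 \ll1+L\lambda^{1/(2Q-2)}+L^{1-2/Q}\lambda^{-1/(2Q-2)}.
\end{equation}

\begin{lemma}\label{lem:first}
For all sufficiently large $n$, one has $d<X^{61/60}$.
\end{lemma}

\begin{proof}
Put $J=X^{59/60}$ and $\sigma=X^{-1/600}$, so that $J=o(\sigma X)$. Let
$\mathcal P$ be the set of primes satisfying
\[
 X+J<p\le X+2J,\qquad1-2\sigma\le\{n/p\}\le1-\sigma.
\]
By Lemma~\ref{lem:primes},
\begin{equation}\label{eq:many-primes}
 |\mathcal P|\gg\sigma J/\log X.
\end{equation}
For $p\in\mathcal P$, the identities
\begin{equation}\label{eq:p-minus-t}
 p-\frac np=(p-X)\Bigl(1+\frac Xp\Bigr),\qquad
 p-t=(p-n_0)+(p-n_1)-1
\end{equation}
give
\begin{equation}\label{eq:ranges}
 J\le p-n_1-2\le4J,\qquad\sigma X\le p-t\le3\sigma X.
\end{equation}
Thus $p$ is admissible, and Proposition~\ref{prop:roots}(1) gives
$N_p/t\ll\sigma^{1/6}$. In particular, $N_p/t\le1/H$ for $H=(\log X)^2$.

We claim that, for every real $D$ with $X^{61/60}\le D\le X^2$,
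\begin{equation}\label{eq:few-primes}
 \#\{p\in\mathcal P:\|D/t\|\le1/H\}\ll\sigma J/H.
\end{equation}
If $d\ge X^{61/60}$, this applies to both $\deg A$ and $\deg C$.
Proposition~\ref{prop:degrees} then gives $|\mathcal P|\ll\sigma J/H$,
contrary to \eqref{eq:many-primes}.

To prove the claim, sort the primes by the integer $S=p+n_1$. Since
$p+n/p=2X+(p-X)^2/p$, there are $O(J^2/X)$ possible values of $S$. For a
fixed value, \eqref{eq:digits} gives $t=T(p)$, where
\[
 T(y)=y^2-(S+2)y+n+S+1,\qquad T'(p)=p-n_1-2.
\]
By \eqref{eq:ranges}, the corresponding primes lie in
\[
 I_S=\{y\in\mathbb R:J\le T'(y)\le4J,\ |T(y)-X|\le4\sigma X\}.
\]
This is an interval of length at most $L=8\sigma X/J=8X^{3/200}$.

Write $D=X^{1+\alpha}$ and put $k=\lceil60\alpha+1/2\rceil$. Then
$2\le k\le61$. As $T''=2$, we have
\[
 (1/T)^{(k)}=\sum_{0\le i\le k/2}c_{k,i}(T')^{k-2i}T^{i-k-1},
 \qquad c_{k,0}=(-1)^kk!,
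\]
with constants $c_{k,i}$. On $I_S$, the ratio $T/(T')^2\ll X/J^2$ tends to
zero, so the term $i=0$ dominates. The function $\phi=D/T$ therefore
satisfies
\[
 |\phi^{(k)}|\asymp\lambda:=X^{\alpha-k/60},\qquad
 X^{-1/40}<\lambda\le X^{-1/120}.
\]
For $1\le h\le H$, apply \eqref{eq:vdC} to $h\phi$. Using $2Q-2\ge Q$ and
$L^2\lambda>X^{1/200}$, we obtain
\[
 \sum_{m\in I_S}e(h\phi(m))
 \ll1+L(H\lambda)^{1/(2Q-2)}+L(L^2\lambda)^{-1/Q}\ll LX^{-\eta}
\]
for an absolute $\eta>0$. By \eqref{eq:ET}, only $O(L/H)$ integers
$m\in I_S$ satisfy $\|\phi(m)\|\le1/H$. Summing over the $O(J^2/X)$ values
of $S$ proves \eqref{eq:few-primes}.
\end{proof}

\subsection{Degrees near \texorpdfstring{$X$}{X}}

\begin{lemma}\label{lem:second}
For all sufficiently large $n$, one has $d<X/10$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $X/10\le d<X^{61/60}$ by Lemma~\ref{lem:first}.
As $y$ runs through $[1.1X,1.3X]$, the number $2d/y$ runs through an
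interval of length greater than $1/50$. Choose $y$ in this range with
\begin{equation}\label{eq:away}
 \|2d/y\|\ge1/100.
\end{equation}
Put $u=3/2-n/y^2$, so that $0.67<u<0.91$. Lemma~\ref{lem:primes} supplies a
prime with
\[
 y<p\le y+\tau X,\qquad u-2\tau\le\{n/p\}\le u-\tau.
\]
We have $0\le n/y^2-n/p^2\le2\tau$ and
$t/p=\{n/p\}+n/p^2-1+O(1/X)$. Hence
\[
 \frac12-5\tau\le\frac tp\le\frac12-\frac\tau2.
\]
The prime is admissible, and Proposition~\ref{prop:roots}(2) gives
$N_p=o(t)$. Also $n-pt\ge n-p^2/2>n/10>d$. By
Proposition~\ref{prop:degrees}, $\|d/t\|=o(1)$. On the other hand,
\[
 \frac dt-\frac{2d}y\ll\frac{\tau d}X<X^{1/60-1/52}=o(1).
\]
This contradicts \eqref{eq:away}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}(1)]
By Lemma~\ref{lem:primes}, there is a prime with
\[
 X<p\le X+\tau X,\qquad1-2\tau\le\{n/p\}\le1-\tau.
\]
Equation~\eqref{eq:p-minus-t} gives $2\le p-t\le5\tau X$, so $p$ is
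admissible. By Lemma~\ref{lem:second} and \eqref{eq:digit-facts}, we have
$d<t/2$ and $d<p-1\le n-pt$. Propositions~\ref{prop:degrees}
and~\ref{prop:roots}(1) now give
\[
 d=t\,\|d/t\|\le N_p\ll X\tau^{1/6}=n^{1/2-1/624}.
\]
Thus, for large $n$, no divisor of $f$ in $\Q[x]$ has degree strictly
between $Y=n^{0.499}$ and $n-Y$.

If every irreducible factor had degree at most $Y$, some product of them
would have degree in $(Y,2Y]$. This is impossible, since $2Y<n-Y$. Hence one
irreducible factor has degree at least $n-Y$.
\end{proof}

\section{Small factors}\label{sec:small}

Let $\xi$ be a zero of $f$ of degree $d\ge2$. Let $A\in\Z[x]$ be its
primitive minimal polynomial, with leading coefficient $a_0>0$. Put
$K=\Q(\xi)$, write $D_K$ for its discriminant, and set
\[
 \mathcal L=\log(n+|b|^{1/n}).
\]
We bound $D_K$ through the complex zeros of $f$, and compare this bound with
the splitting forced by Lemma~\ref{lem:reduction}.

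\subsection{The discriminant}

\begin{lemma}\label{lem:discriminant}
One has $\log|D_K|\le\log|a_0\disc A|\ll d^2\mathcal L$.
\end{lemma}

\begin{proof}
Write $A=a_0x^d+a_1x^{d-1}+\cdots+a_d$. By a classical observation of
Dedekind, the numbers
\[
 1,\qquad a_0\xi^j+a_1\xi^{j-1}+\cdots+a_{j-1}\xi\quad(1\le j<d)
\]
are algebraic integers. Their discriminant is $\disc A$, so $D_K$ divides
$\disc A$.

Let $\ell$ be a prime. By the von Staudt--Clausen theorem, $\ell f$ is
$\ell$-integral. Gauss's lemma therefore gives $v_\ell(a_0)\le1$. The
coefficient of $x^{n-k}$ in $f$ is itself $\ell$-integral when $k<\ell-1$.
Every zero of $f$ consequently has valuation at least $-1/(\ell-1)$, and
$v_\ell(a_0)\le d/(\ell-1)$. It follows that
\[
 a_0\le\prod_{\ell\le d+1}\ell\le4^{d+1}.
\]

Since $|B_k|\le k!$, we have $|\binom nkB_k|\le n^k$. Put
$R=4(n+|b|^{1/n})$. For complex $z$ with $|z|\ge R$,
\[
 |f(z)z^{-n}-1|\le\sum_{k\ge1}4^{-k}+4^{-n}<1.
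\]
All zeros of $A$ thus have modulus less than $R$, and
$|\disc A|\le a_0^{2d-2}(2R)^{d(d-1)}$. The lemma follows.
\end{proof}

\subsection{Split primes}

Fix a smooth function $w\ge0$, supported in $(1,1.05)$, with $\int w=1$.
Let $\mathcal Q$ be the set of primes satisfying
\begin{equation}\label{eq:Q}
 X<p\le1.05X,\qquad0.1\le\{n/p\}\le0.99.
\end{equation}
For these primes, $n_1>n/p-1\ge0.907p-1$, and therefore
\begin{equation}\label{eq:Q-range}
 0.007p<t\le n_0\le0.99p.
\end{equation}
In particular, they are admissible when $n$ is large.

\begin{lemma}\label{lem:split}
For all sufficiently large $n$,
\[
 \sum_{p\text{ splits completely in }K}w(p/X)\log p
 \ge0.88X-O(d^2\mathcal L).
\]
\end{lemma}

\begin{proof}
Let $p\in\mathcal Q$ be prime to $a_0\disc A$. The reduction of $A$ is
squarefree of degree $d$. By Gauss's lemma and \eqref{eq:reduction}, it
divides $(x^p-x)^t$. It thus has $d$ distinct roots in $\F_p$. These lift to
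$\Z_p$, so $p$ splits completely in $K$.

Approximating $w$ by step functions and using Lemma~\ref{lem:primes}, we get
\[
 \sum_{p\in\mathcal Q}w(p/X)\log p=(0.89+o(1))X.
\]
By Lemma~\ref{lem:discriminant}, the primes dividing $a_0\disc A$ contribute
$O(d^2\mathcal L)$.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem~\ref{thm:shift}(2)]
Put $\widetilde w(s)=\int_0^\infty w(y)y^{s-1}\,dy$. The explicit formula
for $\zeta_K$ \cite[\S5.5]{IK} gives
\begin{equation}\label{eq:explicit}
 \sum_{\mathfrak p}\sum_{j\ge1}
 w\Bigl(\frac{\mathrm N\mathfrak p^j}X\Bigr)\log\mathrm N\mathfrak p
 =X-\sum_\rho\widetilde w(\rho)X^\rho+O(d).
\end{equation}
Here $\mathfrak p$ runs over the prime ideals of $K$, and $\rho$ over the
nontrivial zeros of $\zeta_K$. The error term accounts for the trivial
zeros, each of which has multiplicity at most $d$.

For every real $T$, the number of $\rho$ with
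$|\operatorname{Im}\rho-T|\le1$ is
$O(\log|D_K|+d\log(|T|+2))$ \cite[Lemma~5.4]{LO}. In the critical strip,
$\widetilde w(s)\ll(1+|s|)^{-2}$. Theorem~\ref{thm:liu} and
Lemma~\ref{lem:discriminant} show that the right side of
\eqref{eq:explicit} is $X+O(X^\theta d^2\mathcal L)$.

All terms on the left are nonnegative, and a completely split prime $p$ lies
below $d$ prime ideals of norm $p$. Lemma~\ref{lem:split} gives
\[
 (0.88d-1)X\ll X^\theta d^2\mathcal L+d^3\mathcal L.
\]
Since $d\ge2$, the left side is at least $0.38dX$. Hence
\[
 d\gg\min\{X^{1-\theta}/\mathcal L,\ (X/\mathcal L)^{1/2}\}.
\]
The first term is the smaller, because $\theta\ge1/2$ and $\mathcal L\ge1$.
As $X=\sqrt n$, this proves the assertion.
\end{proof}

\begin{remark}
The proof uses Theorem~\ref{thm:liu} only for the field $\Q(\xi)$. For
quadratic $\xi$, its zeta function is a product of two Dirichlet
$L$-functions. The exclusion of irreducible quadratic factors in large
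degree therefore needs only the zero-free half-plane of \cite{OpenAI}.
\end{remark}

\section{An application and a further question}\label{sec:applications}

\subsection{An irreducibility criterion}

By Theorem~\ref{thm:large}, the cofactor of the large factor is too small to
contain a cluster at the primes in \eqref{eq:Q}. Its degree is then bounded
by a count of roots in $\F_p$.

\begin{corollary}\label{cor:criterion}
Let $\kappa$ be as in Theorem~\ref{thm:small}, and let $n$ be sufficiently
large. Suppose that, for one prime $p$ satisfying \eqref{eq:Q}, the
polynomial $B_t(x)$ has at most $n^\kappa$ roots in $\F_p$, counted with
multiplicity. Here $t$ is the least positive residue of $n$ modulo $p-1$.
Then $B_n(x)$ is irreducible over $\Q$ apart from its trivial factors.
\end{corollary}

\begin{proof}
Write $B_n(x)=AC$, with $C$ the irreducible factor in
Theorem~\ref{thm:large}. By \eqref{eq:Q-range} and \eqref{eq:digit-facts},
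\[
 \deg A\le n^{0.499}<\min\{t/2,\ n-pt\}.
\]
Proposition~\ref{prop:degrees}, with $b=0$, gives
$\deg A\le N_p\le n^\kappa$. By Theorem~\ref{thm:small}, every zero of $A$
belongs to $\{0,\frac12,1\}$.
\end{proof}

\subsection{A further question}

There are $\gg\sqrt n/\log n$ primes satisfying \eqref{eq:Q}. A large
counterexample to irreducibility would force $B_t(x)$ to have more than
$n^\kappa$ roots modulo every one of them. A random polynomial over $\F_p$
has about one root on average, but the bounds in
Proposition~\ref{prop:roots} are far weaker than this.

\begin{question}
Let $\varepsilon>0$. For all sufficiently large $n$, is there a prime $p$
satisfying \eqref{eq:Q} for which $B_t(x)$ has at most $n^\varepsilon$ roots
in $\F_p$, counted with multiplicity?
\end{question}

A positive answer for $\varepsilon=\kappa$ would show that only finitely
many Bernoulli polynomials remain reducible after their trivial factors are
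removed.

\end{document}
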